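\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Cgg}{\mathbf{C}}
\newcommand{\Dgg}{\mathbf{D}}
\newcommand{\rep}{\mathbf{2Rep}}
\newcommand{\dev}{\mathbf{2Vect}}
\newcommand{\ev}{\mathcal{V}ect}
\newcommand{\Hr}{\widetilde{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{On isocategorical finite 2-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two finite 2-groups (categorical groups) are called isocategorical when
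their 2-categories of representations are monoidally equivalent. The
2-groups isocategorical to a given one are described in terms of group
cohomology. It is deduced that a finite 2-group $\G$ is determined by
the monoidal 2-category $\rep(\G)$, without its symmetry or its
forgetful 2-functor, unless $2$ or $3$ divides the orders of both
$\pi_0(\G)$ and $\pi_1(\G)$. It is next shown that neither prime can be
omitted. In particular, there is a non-split 2-group whose homotopy
groups are elementary abelian $3$-groups and which is isocategorical to
a split one. Hence the theorem of Etingof and Gelaki that groups of odd
order are categorically rigid fails for 2-groups, and it becomes true
when ``odd'' is replaced by ``prime to $6$''.
\end{abstract}

\maketitle

\section{Introduction}

A 2-group is a monoidal groupoid whose objects are invertible up to
isomorphism. It has two homotopy groups, the group $\pi_0$ of
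isomorphism classes of objects and the abelian group $\pi_1$ of
automorphisms of the unit, and it is called finite when both are finite.
The representations of a finite 2-group $\G$ in 2-vector spaces form a
monoidal 2-category $\rep(\G)$, one of the basic examples of a fusion
2-category \cite{DR}.

How much does $\rep(\G)$ remember of $\G$? If we keep the symmetry of
the tensor product and the forgetful 2-functor it remembers everything,
by the Tannaka--Krein theorem of Huang and Zhang \cite{HZ}. But neither
is part of the structure of a fusion 2-category. The problem considered
here is to decide when the monoidal structure alone is enough.

For finite groups the answer is due to Etingof and Gelaki \cite{EG}; see
also Davydov \cite{Da} and Izumi and Kosaki \cite{IK}. They call two
groups {\it isocategorical} when their categories of representations are
monoidally equivalent, and they call a group {\it categorically rigid}
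when every group isocategorical to it is isomorphic to it. There exist
non-rigid groups, but all of them owe their existence to the prime $2$.
In particular, every group of odd order is rigid.

For 2-groups it is known that rigidity can fail. The dihedral group of
order $8$ gives rise to two inequivalent 2-groups with the same fusion
2-category of representations (see \cite{BBFP}, \cite{DY} and
Example~\ref{ex_dihedral} below). D\'ecoppet and Yu \cite{DY} have
classified the fusion 2-categories which admit a fiber 2-functor, and
Lin, Wang and Zheng \cite{LWZ} have examined which of certain small
group-theoretical fusion 2-categories come from a 2-group. Moreover,
fusion 2-categories have been classified in \cite{Cl}. As far as we
know, however, no analog of the rigidity theorem of Etingof and Gelaki
has been obtained, and it was not known which primes can be responsible
for a failure of rigidity.

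The purpose of this work is to prove that these primes are exactly $2$
and $3$. The classification in \cite{Cl}, which is the one deep result
we use, turns the problem into a question on the semidirect product
$E=V\rtimes\pi_0(\G)$, with $V$ the dual group of $\pi_1(\G)$, and on a
class of degree four on $E$. Information on $\G$ can then be lost in two
ways. First, $V$ need not be the only abelian normal complement of
$\pi_0(\G)$ in $E$. This happens at every prime, but we shall see that
it is harmless at the odd ones. Second, the class of degree four need
not determine the Postnikov invariant of $\G$. We shall see that the
ambiguity is annihilated by $24$, and that it really can be of order
$3$.

\vspace{0.3 truecm}
\noindent{\bf Outline of the paper.} Section~2 recalls the facts we need
on 2-groups and fusion 2-categories, and translates the problem into
group cohomology. In Section~3 we study the Postnikov invariants which
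get lost in this translation. Section~4 contains the description of all
2-groups isocategorical to a given one (Theorem~\ref{classification})
and the rigidity theorem (Corollary~\ref{rigidity}). Finally, in
Section~5 we show that there are non-rigid 2-groups of odd order
(Theorem~\ref{odd_example}).

\vspace{0.3 truecm}
\noindent{\bf Notation and terminology.} The term 2-group always means
categorical group, never a group of order a power of two. We work over
an algebraically closed field $k$ of characteristic zero, and
equivalences of 2-categories are $k$-linear. We fix an identification of
the roots of unity in $k$ with $\QZ$. It identifies the cohomology of a
finite group with coefficients in $k^*$ and in $\QZ$ in positive
degrees. Omitted coefficients are always $\QZ$, with trivial action. For
a finite abelian group $A$ we write $\wh A=\Hom(A,\QZ)$, and
$\langle\ ,\ \rangle$ for the evaluation pairing. The $2$-primary part
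of $A$ is denoted by $A_2$ and its odd part by $A_o$.

\section{Review on 2-groups and their monoidal 2-categories of representations}

\subsection{Finite 2-groups}
By Sinh's theorem (see \cite{BL}) a finite 2-group is described by a
triple $(G,A,\alpha)$, where $G=\pi_0$ is a finite group, $A=\pi_1$ is a
finite $G$-module and $\alpha\in H^3(G,A)$ is the {\it Postnikov
invariant}. We denote this 2-group by $\G(G,A,\alpha)$, and we call it
{\it split} when $\alpha=0$. Two triples give equivalent 2-groups if and
only if there are compatible isomorphisms between the groups and between
the modules which match the Postnikov invariants.

A representation of $\G$ is a monoidal functor from $\G$ to the
self-equivalences of a 2-vector space, i.e. of a finite semisimple
$k$-linear category. Representations, intertwiners and 2-intertwiners
form a 2-category $\rep(\G)$ (see \cite{El07}), which is symmetric
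monoidal under the Deligne tensor product $\boxtimes$.

\begin{defn}
Two finite 2-groups $\G,\G'$ are {\it isocategorical} if $\rep(\G)$ and
$\rep(\G')$ are equivalent as monoidal 2-categories. We say that $\G$ is
{\it categorically rigid} if every finite 2-group isocategorical to $\G$
is equivalent to $\G$.
\end{defn}

\subsection{Group-theoretical fusion 2-categories}
Let $E$ be a finite group, $G$ a subgroup and $\pi$ a normalized
4-cocycle of $E$ which vanishes on $G^4$. Thus $\pi$ defines a class in
the relative cohomology group $H^4(E,G)$. Let $\dev_E^{\pi}$ be the
monoidal 2-category of $E$-graded 2-vector spaces with pentagonator
$\pi$. The category $\ev_G$ of $G$-graded vector spaces is an algebra in
it, and we denote by $\Cgg(E,G,\pi)$ the monoidal 2-category of its
bimodules. These are the group-theoretical fusion 2-categories of
\cite{DY}, where it is shown that they are exactly the fusion
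2-categories in which the endomorphisms of the unit form a Tannakian
category. For them the classification of fusion 2-categories says the
following.

\begin{thm}[\cite{Cl}]\label{fusion}
The monoidal 2-categories $\Cgg(E,G,\pi)$ and $\Cgg(E',G',\pi')$ are
equivalent if and only if there is an isomorphism $f:E'\to E$ such that
$f(G')=G$ and $f^*[\pi]=[\pi']$ in $H^4(E',G')$.
\end{thm}

\noindent This is the bosonic case of the main theorem of \cite{Cl},
with trivial nondegenerate braided fusion category. The data which
remain there are an inclusion $G\subset E$, a class of degree four on
$E$ and a trivialization of its restriction to $G$. The last two
together amount to a relative class.

\subsection{The triple associated to a finite 2-group}
Let $\G=\G(G,A,\alpha)$, let $V=\wh A$ and let $E=V\rtimes G$. The map
$\iota(v,g)=v$ is a 1-cocycle of $E$ with values in $V$ which vanishes
on $G$. Inflating $\alpha$ to $E$ and using the evaluation pairing we
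obtain a class
$$
\pi_{\alpha}=\alpha\cup\iota\ \in\ H^4(E,G).
$$
If $\alpha$ also denotes a normalized cocycle in the Postnikov
invariant, $\pi_\alpha$ is represented by
\begin{equation}\label{cocycle}
\pi_\alpha\bigl((v_1,g_1),\ldots,(v_4,g_4)\bigr)
=\langle\alpha(g_1,g_2,g_3),\,g_1g_2g_3v_4\rangle .
\end{equation}
The next result is known (cf. \cite{BBFP}, \cite{DY}). We recall the
argument because the exact form of the cocycle matters in what follows.

\begin{prop}\label{triple}
There is a monoidal equivalence $\rep(\G)\simeq\Cgg(E,G,\pi_\alpha)$.
\end{prop}

\begin{proof}
Let $\Dgg=\dev_V$, and for $g\in G$ let $T_g$ be the monoidal
automorphism of $\Dgg$ which renames degree $v$ as degree $gv$. Then
$T_gT_h=T_{gh}$. To get an action of $G$ on the monoidal 2-category
$\Dgg$ we still have to give, for all $g,h,l\in G$, a monoidal
automorphism of the identity transformation of $T_{ghl}$, subject to the
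3-cocycle identity. We let it act on the part of degree $v$ of
$T_{ghl}\Vv$ by the scalar $\langle\alpha(g,h,l),v\rangle$. This is
monoidal because the pairing is additive in $v$.

In a representation of $\G$ on $\Vv$ the group $A$ acts by automorphisms
of the identity functor, and this is the same as a $V$-grading of $\Vv$.
The self-equivalence $F_g$ associated to $g$ maps degree $v$ to degree
$gv$ (see \cite[\S~4.1]{El11}), so that it is a graded equivalence
$T_g\Vv\to\Vv$. The remaining data are isomorphisms $F_gF_h\cong F_{gh}$
which are associative up to the action of $\alpha$. These are precisely
the data of a $G$-equivariant object of $\Dgg$. The same holds for
intertwiners, 2-intertwiners and tensor products. Hence $\rep(\G)$ is
the equivariantization $\Dgg^G$.

The crossed product $\Dgg\rtimes G$ has the elements of $E$ as simple
objects and (\ref{cocycle}) as pentagonator, so it is
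$\dev_E^{\pi_\alpha}$. (The opposite convention gives $-\pi_\alpha$,
which corresponds to $\pi_\alpha$ under the automorphism $-1$ of $V$.)
It acts on $\Dgg$, and this module 2-category is that of the right
$\ev_G$-modules. An endofunctor of $\Dgg$ commuting with the left action
of $\Dgg$ is of the form $-\boxtimes X$, and making it commute with the
action of $G$ means giving an equivariant structure on $X$, exactly as
for fusion categories \cite{Ni}. On the other h, by \cite{De} the
module endofunctors of the 2-category of right $\ev_G$-modules are the
$\ev_G$-bimodules. Therefore $\Dgg^G\simeq\Cgg(E,G,\pi_\alpha)$ up to
reversing the tensor product, which has no effect because $\rep(\G)$ is
symmetric.
\end{proof}

The construction of $\pi_\alpha$ makes sense for any abelian normal
complement $V'$ of $G$ in $E$, because $E=V'\rtimes G$. For
$\alpha'\in H^3(G,\wh{V'})$ we denote the resulting class by
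$\pi^{V'}_{\alpha'}\in H^4(E,G)$. From Theorem~\ref{fusion} and
Proposition~\ref{triple} we get the following.

\begin{cor}\label{translation}
A finite 2-group is isocategorical to $\G(G,A,\alpha)$ if and only if it
is equivalent to $\G(G,\wh{V'},\alpha')$, where $V'$ is an abelian
normal complement of $G$ in $E$ and $\pi^{V'}_{\alpha'}=\pi_\alpha$.
\end{cor}

\noindent No more category theory is needed in the rest of the paper.

\section{Invisible Postnikov invariants}

\subsection{The spectral sequence of a semidirect product}
Let $V$ be a finite $G$-module and let $M$ be an abelian group with
trivial action. Since $G$ is a retract of $V\rtimes G$, the group
$$
\Hr^n_G(V;M):=H^n(V\rtimes G,G;M)
$$
is the direct summand of $H^n(V\rtimes G,M)$ consisting of the classes
which vanish on $G$. Removing the bottom row from the
Lyndon--Hochschild--Serre spectral sequence, where it splits off, gives
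a spectral sequence
\begin{equation}\label{ss}
E_2^{i,j}=H^i(G,H^j(V,M))\ \Longrightarrow\ \Hr^{i+j}_G(V;M),
\qquad j\geq 1.
\end{equation}
It is natural with respect to all morphisms of $G$-modules.

For $M=\QZ$ and $A=\wh V$ the lowest row is $E_2^{i,1}=H^i(G,A)$. The
cocycle $\iota$ restricts to the identity of $V$. By the multiplicativity
of the spectral sequence, the edge morphism
$H^i(G,A)\to\Hr^{i+1}_G(V)$ is therefore
$\gamma\mapsto\pm\gamma\cup\iota$.

\begin{defn}
A class $\alpha\in H^3(G,A)$ is {\it invisible} if $\alpha\cup\iota=0$.
The subgroup of invisible classes is denoted by $K(G,A)$.
\end{defn}

\subsection{A bound for the invisible classes}
We use the standard device, usually attributed to Lieberman, of letting
an integer act on $V$ and hence on (\ref{ss}).

\begin{prop}\label{24}
The group $K(G,A)$ is annihilated by $24$.
\end{prop}

\begin{proof}
We have $H_1(V,\Z)=V$, $H_2(V,\Z)=\Lambda^2V$ and a natural exact
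sequence
$$
0\to\Lambda^3V\to H_3(V,\Z)\to\operatorname{Tor}(V,V)
$$
(see \cite[Lemma~5.5]{Su}). Let $m$ be the endomorphism of (\ref{ss})
induced by multiplication by $2$ on $V$. Then $m=2$ on the row $j=1$,
$m=4$ on the row $j=2$, and $(m-4)(m-8)=0$ on the row $j=3$.

The only differentials which end at the position $(3,1)$ are $d_2$,
coming from $(1,2)$, and $d_3$, coming from $(0,3)$. Thus $K(G,A)$ has a
subgroup equal to the image of $d_2$, with quotient the image of $d_3$.
Both differentials commute with $m$. Hence the first image is
annihilated by $4-2=2$ and the second by $(2-4)(2-8)=12$.
\end{proof}

\subsection{Modules of odd order}
When $|V|$ is odd, multiplication by $2$ is invertible on all the groups
in (\ref{ss}). The automorphism $-1$ of $V$ then splits the spectral
sequence and its abutment into an {\it even} part, where it acts as $1$,
and an {\it odd} part, where it acts as $-1$. We indicate the odd part
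by a superscript $-$. The group $H^1(V)$ is odd and $H^2(V)$ is even. So
the odd part of (\ref{ss}) has no row $j=2$, and there is an exact
sequence
\begin{equation}\label{exact}
0\to H^2(G,A)\xrightarrow{\cup\iota}\Hr^3_G(V)^-
\xrightarrow{\rm res}\bigl(H^3(V)^-\bigr)^G
\xrightarrow{d_3}K(G,A)\to 0 .
\end{equation}
In particular, $K(G,A)=0$ if and only if every odd $G$-invariant class
in $H^3(V)$ extends to $V\rtimes G$. This is clearly the case when $G$
acts trivially on $V$.

\section{Classification of isocategorical 2-groups}

\subsection{Abelian normal complements}\label{complements}
Let $E=V\rtimes G$ as before. The normal complements of $G$ in $E$ are
the kernels of the retractions $E\to G$. These retractions are the maps
$(v,g)\mapsto\varphi(v)g$, with $\varphi:V\to G$ a morphism of groups
such that $\varphi(gv)=g\varphi(v)g^{-1}$. The kernel is
$$
V_\varphi=\{(v,\varphi(v)^{-1})\ |\ v\in V\}.
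$$
In other words, it is the set $V$ with its original action of $G$ and
the new product
$$
v*w=v+\varphi(v)^{-1}w .
$$
We call $\varphi$ {\it admissible} when this product is commutative.

Nontrivial admissible morphisms exist at every prime. For instance, if
$G$ is abelian and acts trivially on $V$, all morphisms $V\to G$ are
admissible. The following lemma shows that the odd primes nevertheless
produce nothing new.

\begin{lem}\label{involutions}
Let $V'$ be an abelian normal complement of $G$ in $E$, and suppose that
$\pi_\alpha=\pi^{V'}_{\alpha'}$ for some $\alpha$ and $\alpha'$. Then
there is an automorphism $\psi$ of $E$ which is the identity on $G$,
fixes this class, and satisfies $\psi(V_o)=V'_o$.
\end{lem}

\begin{proof}
Let $\sigma$ be the automorphism of $E$ which inverts $V_o$ and is the
identity on $V_2\rtimes G$. Define $\sigma'$ in the same way from $V'$,
and put $\theta=\sigma\sigma'$. Write $\pi_\alpha=\pi_2+\pi_o$ as the
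sum of its $2$-primary and its odd primary part. These come from the
components of $\alpha$ in $H^3(G,A_2)$ and $H^3(G,A_o)$, so that
$\sigma^*\pi_2=\pi_2$ and $\sigma^*\pi_o=-\pi_o$. By hypothesis the same
is true for $\sigma'$. Hence $\theta$ fixes $\pi_\alpha$, and it is the
identity on $G$.

We claim that $\theta$ has odd order. Put
$$
N=V_oV'_o,\qquad D=V_o\cap V'_o,\qquad B=N\cap G .
$$
The subgroup $N$ is normal and of odd order, while $V_oG$ has index a
power of two. Hence $N\subset V_oG$ and $N=V_oB$. Similarly $N=V'_oB$.
Since $[V_o,V'_o]\subset D$, the group $N/D$ is abelian, and so $DB$ is
a normal subgroup of $N$.

Both $\sigma$ and $\sigma'$ preserve $N$ and act trivially on $E/N$.
Both invert $D$ and are the identity on $B$. Finally, both invert
$N/DB$, because $V_o$ and $V'_o$ each map onto this group. Therefore
$\theta$ acts trivially on $E/N$, on $N/DB$ and on $DB$. For $n\in N$ we
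then have $\theta(n)=nc$ with $c\in DB$, and $\theta^j(n)=nc^j$. Thus
$\theta^{|N|}$ is the identity on $N$. The same argument applied to
$N\subset E$ shows that $\theta^{|N|^2}=1$, and this proves the claim.

Choose $j$ such that $\theta^{2j}=\theta^{-1}$, and let $\psi=\theta^j$.
Since $\sigma\theta\sigma=\theta^{-1}$ we get
$$
\psi\sigma\psi^{-1}=\theta^{2j}\sigma=\theta^{-1}\sigma=\sigma' .
$$
But $V_o$ is generated by the elements $e^{-1}\sigma(e)$, $e\in E$, and
$V'_o$ by the elements $e^{-1}\sigma'(e)$. It follows that
$\psi(V_o)=V'_o$.
\end{proof}

\subsection{Main theorem of the section}

\begin{thm}\label{classification}
Let $\G=\G(G,A,\alpha)$ be a finite 2-group and let $V=\wh A$.
\begin{itemize}
\item[(i)] A finite 2-group is isocategorical to $\G$ if and only if it
is equivalent to $\G(G,\wh{V_\varphi},\alpha')$, where
$\varphi:V\to G$ is admissible and trivial on $V_o$, and
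$\pi^{V_\varphi}_{\alpha'}=\pi_\alpha$.
\item[(ii)] Suppose that $|G|$ or $|A|$ is odd. Then the 2-groups
isocategorical to $\G$ are, up to equivalence, exactly the
$\G(G,A,\alpha+\kappa)$ with $\kappa\in K(G,A)$. The group $K(G,A)$ is
annihilated by $3$, and it is isomorphic to the cokernel of the
restriction
$$
\Hr^3_G(V_o)^-\longrightarrow\bigl(H^3(V_o)^-\bigr)^G .
$$
\end{itemize}
\end{thm}

\begin{proof}
The 2-groups in (i) are isocategorical to $\G$ by
Corollary~\ref{translation}. Conversely, let $(V',\alpha')$ be as in
that corollary and let $\psi$ be as in Lemma~\ref{involutions}.
Transporting $(V',\alpha')$ by $\psi^{-1}$ changes neither the
equivalence class of $\G(G,\wh{V'},\alpha')$ nor the equality
$\pi^{V'}_{\alpha'}=\pi_\alpha$. So we may assume that $V'_o=V_o$. By
\S~\ref{complements} we have $V'=V_\varphi$ with $\varphi$ admissible,
and $V_o\subset V_\varphi$ means that $\varphi$ is trivial on $V_o$.
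This proves (i).

Under the hypothesis in (ii), a morphism $V\to G$ which is trivial on
$V_o$ is trivial. Hence $V_\varphi=V$, and the condition on $\alpha'$
says that $\alpha'-\alpha\in K(G,A)$. Moreover $H^3(G,A_2)=0$, and
$V_o\rtimes G$ is a retract of $V\rtimes G$. So $K(G,A)=K(G,A_o)$, and
the last assertions follow from Proposition~\ref{24} and (\ref{exact}).
\end{proof}

\begin{cor}\label{rigidity}
A finite 2-group $\G$ is categorically rigid whenever
$$
\gcd\bigl(|\pi_0(\G)|,\,|\pi_1(\G)|,\,6\bigr)=1 .
$$
It is also rigid if $\pi_1(\G)$ has odd order and $\pi_0(\G)$ acts
trivially on it.
\end{cor}

\begin{proof}
Theorem~\ref{classification}(ii) applies in both cases. In the first,
$K(G,A)$ is annihilated by $3$, by $|G|$ and by $|A|$, so it is zero. In
the second it is zero by (\ref{exact}).
\end{proof}

Something remains true for an arbitrary finite 2-group. Let $A_*$ be the
sum of the $p$-primary parts of $A$ for $p\geq 5$, let $\alpha_*$ be the
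component of $\alpha$ in $H^3(G,A_*)$, and put
$\G_*=\G(G,A_*,\alpha_*)$.

\begin{cor}
If $\G$ and $\G'$ are isocategorical, then $\G_*$ and $\G'_*$ are
equivalent.
\end{cor}

\begin{proof}
Let $\G'$ be as in Theorem~\ref{classification}(i). Then $V$ and
$V_\varphi$ have the same subgroup $V_*$. Restricting the equality
$\pi^{V_\varphi}_{\alpha'}=\pi_\alpha$ to $V_*\rtimes G$ gives
$\alpha'_*-\alpha_*\in K(G,A_*)$, and this group is zero by
Proposition~\ref{24}.
\end{proof}

\subsection{Some examples at the prime 2}

\begin{ex}[cf. \cite{BBFP}, \cite{DY}]\label{ex_dihedral}
Let $G=\Z/2$ act on $V=\Z/4$ by inversion, and let $\varphi$ be the
reduction modulo $2$. It is admissible, and $V_\varphi\cong(\Z/2)^2$.
Taking $\alpha=0$ and $\alpha'=0$ we obtain two isocategorical split
2-groups whose groups $\pi_1$ are not isomorphic.
\end{ex}

\begin{ex}
Rigidity can fail even when $\pi_1=\Z/2$. Let $G=(\Z/2)^5$, write
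$H^*(G,\F_2)=\F_2[x,a,b,c,d]$, and put
$$
w=ab+cd,\qquad \alpha=xw,\qquad \alpha'=xw+\Sq^1w .
$$
The cohomology ring of $E=\Z/2\times G$ has one more generator
$y=\iota$. Let $\varphi$ correspond to the retraction which pulls $x$
back to $x+y$ and fixes $a,b,c,d$. Then $\pi_\alpha$ and
$\pi^{V_\varphi}_{\alpha'}$ are the images in $H^4(E,\QZ)$ of $xwy$ and
$((x+y)w+\Sq^1w)y$. These differ by $\Sq^1(yw)$, which already vanishes
with coefficients in $\Z/4$. So $\G(G,\Z/2,\alpha)$ and
$\G(G,\Z/2,\alpha')$ are isocategorical.

They are not equivalent. Indeed, the irreducible polynomial $w$ does not
divide $\Sq^1w=(c+d)w+ab(a+b+c+d)$. Hence the polynomial $\alpha'$ is
irreducible, while $\alpha$ is not.
\end{ex}

\section{Non-rigid 2-groups of odd order}

We now show that $K(G,A)$ can be nonzero when $G$ and $A$ are
$3$-groups. That the spectral sequence of a semidirect product can have
nonzero higher differentials is known; see Totaro \cite{To}. What we
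need is the particular differential $d_3$ in (\ref{exact}), with
coefficients in $\QZ$. We first construct an invariant class which does
not extend with coefficients in $\F_3$, and we then pass to $\QZ$ with
the help of a cubic form.

\subsection{A class which does not extend modulo 3}
For an $\F_3$-vector space $W$ with dual $W^*$ we have
$H^*(W,\F_3)=\Lambda(W^*)\otimes S(\beta W^*)$, where $\beta$ is the
Bockstein operator. The odd parts in degrees $1$, $2$ and $3$ are $W^*$,
$\beta W^*$ and $\Lambda^3W^*$.

Let $W=\F_3^7$, with coordinates $y$, $x_i$ and $x'_i$ for $i\in\Z/3$.
Let $c$ be the automorphism of $W$ which fixes $y$ and shifts the index
$i$, and let $\tau$ be the automorphism defined by
$$
\tau^*y=y,\qquad \tau^*x_i=x_i+y,\qquad \tau^*x'_i=x'_i+x_i .
$$
They commute, and they generate a group $\Gamma\cong(\Z/3)^2$. Consider
the class
$$
\omega=x_1x_2x_3-y\,(x_1x'_2+x_2x'_3+x_3x'_1)\ \in\ \Lambda^3W^* .
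$$
It is clearly fixed by $c$. It is also fixed by $\tau$, because $\tau^*$
adds $y(x_1x_2+x_2x_3+x_3x_1)$ both to $x_1x_2x_3$ and to
$y(x_1x'_2+x_2x'_3+x_3x'_1)$.

\begin{lem}\label{mod3}
The class $\omega$ is not the restriction of a class in
$H^3(W\rtimes\Gamma,\F_3)$.
\end{lem}

\begin{proof}
Let $C=\langle c\rangle$. We first extend $\omega$ to $W\rtimes C$. Let
$t$ be the identity class in $H^1(\F_3,\F_3)$, and let
$$
P(t)\in\Hr^3_C(\F_3^3;\F_3)
$$
be its external Steenrod power, where $C$ permutes the coordinates
cyclically. The restriction of $P(t)$ to $\F_3^3$ is $t\times t\times
t$. Its restriction $\delta$ to the diagonal subgroup $\F_3\times C$ has
a nonzero K\"unneth component in $H^1(\F_3,\F_3)\otimes H^2(C,\F_3)$.
This is the statement that the reduced power $P^0$ is the identity (see
\cite[Ch.~VII]{SE}). We have $P(-t)=-P(t)$, so that $P(t)$ is odd.

Let $x=(x_1,x_2,x_3):W\to\F_3^3$, view $y$ as a class on $W\rtimes C$
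which vanishes on $C$, and put
$$
\Theta=x^*P(t)-y\cdot\operatorname{cor}_W^{W\rtimes C}(x_1x'_2)
\ \in\ \Hr^3_C(W;\F_3)^- .
$$
This class restricts to $\omega$. Let $s:\F_3\to W$ map $1$ to the
vector with $y=1$ and all other coordinates zero, and let
$s'=\tau\circ s$. Thus $s'(1)$ has coordinates $y=x_i=1$ and $x'_i=0$.
Both $s$ and $s'$ are morphisms of $C$-modules. The second term of
$\Theta$ pulls back to zero under each of them, because $x'_2$ does and
corestriction commutes with these pullbacks. Hence
\begin{equation}\label{jump}
s^*\Theta=0,\qquad s'^*\Theta=\delta\neq 0 .
\end{equation}

Suppose now that $\omega$ extends to $W\rtimes\Gamma$. We take the odd
part of an extension and restrict it to $W\rtimes C$. This gives a
$\tau$-invariant class $\Theta'\in\Hr^3_C(W;\F_3)^-$ which extends
$\omega$. In particular $s^*\Theta'=s'^*\Theta'$. We shall prove that
$\Delta=\Theta'-\Theta$ also satisfies $s^*\Delta=s'^*\Delta$, and this
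contradicts (\ref{jump}).

The morphism of $C$-modules $y:W\to\F_3$ is a left inverse of both $s$
and $s'$. So the kernel of $s^*$ is a direct summand of the spectral
sequence (\ref{ss}) for $C$ and $W$. The kernel of $s^*$ in
$H^j(W,\F_3)^-$ is spanned by the $x_i,x'_i$ when $j=1$, and by their
Bocksteins when $j=2$. In both cases it is a free $\F_3C$-module. Hence
the odd part of this summand has $E_2^{2,1}=E_2^{1,2}=0$. It follows
that an odd class of degree three which is killed by $s^*$ and by
restriction to $W$ is zero. This applies to $\Delta-y^*s^*\Delta$, since
$\Delta$ restricts to zero on $W$. Therefore $\Delta=y^*s^*\Delta$, and
$s'^*\Delta=s^*\Delta$ as claimed.
\end{proof}

\begin{lem}\label{order9}
If $K(\Gamma,\wh W)=0$, there exist $\Omega\in\Hr^3_\Gamma(W)^-$ and a
nonzero class $\kappa\in H^2(\Gamma,\wh W)$ such that
$3\Omega=\kappa\cup\iota$.
\end{lem}

\begin{proof}
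Let $\overline\omega$ be the image of $\omega$ in $H^3(W,\QZ)^-$. By
(\ref{exact}) it extends to some $\Omega\in\Hr^3_\Gamma(W)^-$. Since
$3\overline\omega=0$, the same sequence gives $3\Omega=\kappa\cup\iota$
for some $\kappa$.

Suppose that $\kappa=0$. By the exact sequence
$0\to\F_3\to\QZ\xrightarrow{3}\QZ\to 0$, the class $\Omega$ is then the
image of a class in $H^3(W\rtimes\Gamma,\F_3)$, which we may take to be
odd. The restriction of this class to $W$ differs from $\omega$ by an
odd element of the kernel of $H^3(W,\F_3)\to H^3(W,\QZ)$. But this
kernel is a quotient of $H^2(W,\QZ)$, which is even. So the restriction
is $\omega$, contrary to Lemma~\ref{mod3}.
\end{proof}

\subsection{Cohomology classes attached to cubic forms}
Let $\Omega$ and $\kappa$ be as in Lemma~\ref{order9}, and consider the
$\Gamma$-module $V=W^3$. Let $z_0,z_1,z_2:V\to W$ be the projections,
and let $Z$ be the $\F_3$-vector space they span. Each $z\in Z$ is a
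morphism of $\Gamma$-modules, and
$$
H^2(\Gamma,\wh V)=H^2(\Gamma,\wh W)\otimes Z .
$$
The group $GL_3(\F_3)$ acts on $V$, commuting with $\Gamma$. It acts on
$Z$ and on the third symmetric power $S^3Z$ by pullback.

\begin{lem}\label{cubic}
There is a $GL_3(\F_3)$-equivariant morphism of groups
$h:S^3Z\to\Hr^3_\Gamma(V)^-$ such that
$$
h(z^3)=2\,(\kappa\otimes z)\cup\iota,\qquad z\in Z .
$$
\end{lem}

\begin{proof}
Put $f(z)=z^*\Omega$. Then $f$ is equivariant, $f(0)=0$ and
$f(-z)=-f(z)$. We claim that
\begin{equation}\label{fourth}
\sum_{I\subset\{1,2,3,4\}}(-1)^{|I|}f\Bigl(\sum_{i\in I}u_i\Bigr)=0,
\qquad u_1,\ldots,u_4\in Z .
\end{equation}
Let $q_i$ be the endomorphism of $W^4$ which replaces the $i$th
component by zero, and let $\Sigma:W^4\to W$ be the sum. The left hand
side of (\ref{fourth}) is the pullback along $(u_1,\ldots,u_4):V\to W^4$
of $e(\Sigma^*\Omega)$, where $e$ is the idempotent
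$\prod_i(1-q_i^*)$. On $H^j(W^4)$ this idempotent projects onto the
reduced cohomology of the smash product of four copies of the
classifying space of $W$, which is $3$-connected. So $e$ vanishes on the
rows $j\leq 3$ of (\ref{ss}). It is therefore nilpotent on
$\Hr^3_\Gamma(W^4)$, and being idempotent it is zero. This proves
(\ref{fourth}).

Equation (\ref{fourth}) says that the symmetric expression
$$
f(u+u'+u'')-f(u+u')-f(u+u'')-f(u'+u'')+f(u)+f(u')+f(u'')
$$
is additive in each variable. We take it as the definition of
$h(uu'u'')$. Since $3z=0$ and $2z=-z$, we obtain
$$
h(z^3)=f(3z)-3f(2z)+3f(z)=6f(z)=2z^*(\kappa\cup\iota)
=2\,(\kappa\otimes z)\cup\iota . \qedhere
$$
\end{proof}

\subsection{Main theorem of the section}

\begin{thm}\label{odd_example}
There exist an elementary abelian $3$-group $G$, a $G$-module $A$ which
is also an elementary abelian $3$-group, and a nonzero class
$\alpha\in H^3(G,A)$ such that
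$$
\rep(\G(G,A,\alpha))\simeq\rep(\G(G,A,0))
$$
as monoidal 2-categories. They can be chosen with $|G|\leq 3^4$ and
$|A|\leq 3^{21}$.
\end{thm}

\begin{proof}
By Corollary~\ref{translation} it is enough to find $G$ and $A$ with
$K(G,A)\neq 0$. If $K(\Gamma,\wh W)\neq 0$ we take $G=\Gamma$ and
$A=\wh W$. Otherwise Lemmas~\ref{order9} and \ref{cubic} apply. Let
$\rho_1,\rho_2\in GL_3(\F_3)$ be defined by
\begin{align*}
\rho_1^*&:(z_0,z_1,z_2)\mapsto(z_0,\ z_1,\ z_2+z_0),\\
\rho_2^*&:(z_0,z_1,z_2)\mapsto(z_0,\ z_1+z_0,\ z_2-2z_1-z_0).
\end{align*}
They generate a group $U\cong(\Z/3)^2$. We shall see that
$K(G,A)\neq 0$ for $G=\Gamma\times U$ and $A=\wh V$, where $V=W^3$.

The cubic form $Q=z_0(z_0z_2+z_1^2)\in S^3Z$ satisfies
$\rho_1^*Q=Q+z_0^3$ and $\rho_2^*Q=Q$. Hence by Lemma~\ref{cubic}
\begin{equation}\label{variation}
(\rho_1^*-1)h(Q)=2\,(\kappa\otimes z_0)\cup\iota,\qquad
(\rho_2^*-1)h(Q)=0 .
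\end{equation}
Let $\xi\in H^3(V)^-$ be the restriction of $h(Q)$. It is fixed by
$\Gamma$, because it comes from $V\rtimes\Gamma$. It is also fixed by
$U$, because the right hand sides in (\ref{variation}) restrict to zero
on $V$.

Suppose that $K(G,A)=0$. By (\ref{exact}), $\xi$ extends to a class in
$\Hr^3_G(V)^-$. The restriction of this class to $V\rtimes\Gamma$ is
$U$-invariant, and by (\ref{exact}) for the group $\Gamma$ it is of the
form
$$
h(Q)+\gamma\cup\iota,\qquad \gamma\in H^2(\Gamma,\wh W)\otimes Z .
$$
The first map in (\ref{exact}) is injective. So (\ref{variation}) and
the invariance under $U$ give
$$
(\rho_1^*-1)\gamma=-2\,\kappa\otimes z_0=\kappa\otimes z_0,\qquad
(\rho_2^*-1)\gamma=0 .
$$
Since $\kappa\neq 0$, there is a linear form on the $\F_3$-vector space
$H^2(\Gamma,\wh W)$ which maps $\kappa$ to $1$. Applying it to $\gamma$
we get an element $\ell\in Z$ such that
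$$
\rho_1^*\ell-\ell=z_0,\qquad \rho_2^*\ell-\ell=0 .
$$
By the first equation, the coefficient of $z_2$ in $\ell$ is $1$. But
then the coefficient of $z_1$ in $\rho_2^*\ell-\ell$ is $-2\neq 0$,
which contradicts the second.
\end{proof}

\noindent Thus the monoidal 2-category $\rep(\G)$ does not even
determine whether a 2-group of odd order is split, although by
Theorem~\ref{classification} it determines $\pi_0(\G)$, the module
$\pi_1(\G)$ and three times the Postnikov invariant.

\section{Final remark}

Invisible classes have a simple geometric meaning. By a theorem of Thom
\cite{Th}, every class in $H_4(V\rtimes G,\Z)$ is represented by a
closed oriented 4-manifold $X$ with a map to the classifying space. Such
a map gives a map $u:X\to BG$ and a class $v\in H^1(X,u^*V)$, the
pullback of $\iota$, and every pair $(u,v)$ arises in this way. The
value of $\alpha\cup\iota$ on it is $\langle u^*\alpha\cup
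v,[X]\rangle$. By Poincar\'e duality, $\alpha$ is therefore invisible if
and only if $u^*\alpha=0$ for all $X$ and $u$. Now $u^*\alpha$ is the
obstruction to lifting $u$ to the classifying space of
$\G(G,A,\alpha)$. Hence Theorem~\ref{odd_example} provides a non-split
2-group of odd order to which every $G$-bundle over every closed
oriented 4-manifold can be lifted, and Proposition~\ref{24} shows that
no such non-split 2-group has $\pi_1$ of order prime to $6$. We do not
know the smallest example of odd order, and we do not claim that the
bounds in Theorem~\ref{odd_example} are optimal.

\end{document}
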